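\documentclass[12pt]{iopart}
\usepackage{amsfonts,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\epsilon}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{Quasi-solid order in a one-dimensional gas of dipolar bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rigorously the ground state of $N$ dipolar bosons on a ring, with density $n$ and dipolar length $r_0$. Simulations and Luttinger liquid theory indicate that strong repulsion turns this gas into a quasi-solid, whose Bragg peaks diverge as a fractional power of $N$. We prove this for the full anharmonic Hamiltonian. For every $nr_0$ above an absolute constant, and for all $N$, the static structure factor at $Q=2\pi n$ equals $N^{1-2K_0+O(K_0^2)}$ up to a factor $1+O(K_0)$, where $K_0=\pi/\sqrt{12\zeta(3)nr_0}$. The same law holds at $hQ$, with $h^2K_0$ in place of $K_0$, for a number of harmonics that grows as $(nr_0)^{1/4}$. We also prove that the momentum distribution approaches a Gaussian, uniformly in $N$, and that the fraction of particles with $|k|\le Q$ is $O((nr_0)^{-1/4})$. Hence the \emph{momentum filtering} found numerically at moderate coupling is lost deep in the quasi-solid.
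\end{abstract}

\section{Introduction}

Ultracold magnetic atoms and polar molecules give access to quantum fluids with long-range interactions of adjustable strength \cite{Lahaye,Chomaz}. When the particles are confined to a line and polarized perpendicular to it, they repel each other as $1/|x|^3$. The ground state then depends on a single number, the product $nr_0$ of the density and the dipolar length.

In theory, this gas is described as a Luttinger liquid \cite{Haldane}, with an exponent $K$ that decreases from $1$ to $0$ as $nr_0$ grows. The structure factor at the harmonics of $Q=2\pi n$ should scale as $S(hQ)\sim N^{1-2h^2K}$ whenever $h^2K<1/2$. Quantum Monte Carlo data support this picture \cite{Arkhipov,Citro}. Roscilde and Boninsegni \cite{RB} simulated up to $60$ particles with $0.2\le nr_0\le5$, and located the passage from quasi-condensation to \emph{quasi-solidity}, defined by the divergence of $S(Q)$, at $nr_0\approx1.3$. They also found that the momentum distribution is almost confined to $[-Q,Q]$, an effect which they named momentum filtering. More recent work has used continuous matrix product states \cite{cMPS}.

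To our knowledge, the divergence of $S(Q)$ has not been proved for the dipolar gas at any coupling. Divergent peaks are known in solvable models, such as the Calogero-Sutherland gas and hard rods \cite{CS,rods}. Constructive renormalization controls weakly interacting fermions \cite{BFM}, which are far from $K<1/2$. The one-dimensional jellium is known to crystallize \cite{BL75,JJ}, but there the displacements have bounded variance. The closest mathematical result we know is that of Conlon and Spencer \cite{ConlonSpencer}, who control \emph{real} exponentials of a logarithmically fluctuating field with a uniformly convex action. A Bragg peak involves an \emph{oscillating} exponential, and the curvature of $1/|x|^3$ is neither bounded above nor bounded away from zero. Moreover, a small variance does not suffice: the bound $\cos x\ge1-x^2/2$ is useless once $\ln N\gg1/K$. One has to exclude a cancellation of the amplitude, such as the one that removes all harmonics beyond $2k_F$ for free fermions.

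In this paper we prove quasi-solidity at fixed, large $nr_0$, for arbitrarily large $N$. We obtain upper and lower bounds on the peaks whose exponents agree up to second order in $h^2K_0$. The main step is to show that the fluctuations of the amplitude of the density wave are small \emph{relative to the amplitude itself}, at every length scale. We then determine the momentum distribution at strong coupling.

Section \ref{s.model} introduces the Hamiltonian and the variance inequality on which we rely. Section \ref{s.phonons} treats the interparticle gaps and the phonons. Section \ref{s.S} contains the main theorem and its proof, and Section \ref{s.nk} is devoted to the momentum distribution.

\section{\label{s.model}Model and methods}

We consider $N\ge2$ bosons on a ring of length $L=N/n$, with Hamiltonian
\be
{\cal H}=-\frac{\hbar^2}{2m}\sum_i\frac{\partial^2}{\partial x_i^2}+\sum_{i<j}\sum_{l\in\mathbb Z}\frac{V_d}{|x_i-x_j+lL|^3}.
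\ee
As in Ref.~\cite{RB}, $r_0=mV_d/\hbar^2$. We measure lengths in units of $1/n$ and energies in units of $V_dn^3$, so that $Q=2\pi$, and we set
\be
\eps=(nr_0)^{-1/2},\qquad c=\sqrt{12\zeta(3)},\qquad K_0=\pi\eps/c .
\ee
The number $K_0$ is the classical approximation to $K$ \cite{Citro}. We assume $\eps\le1$ throughout. The constants implied by $\lesssim$ and $O(\cdot)$ are absolute; in particular they do not depend on $N$ or $\eps$.

Since $|x|^{-3}$ is not integrable, states of finite energy vanish when two particles meet, and it suffices to consider one ordering. We write $x_j=X+j+u_j$, with $u_{j+N}=u_j$ and $\sum_{j=1}^Nu_j=0$. A bond $e=(j,d)$, with $j\in\mathbb Z_N$ and $d\ge1$, has length
\be
y_e=x_{j+d}-x_j=d+b_e\cdot u,\qquad b_e=\delta_{j+d}-\delta_j .
\ee
For $d=1$ we write $y_j$ and $b_j$, and call $y_j$ a gap. The conditions $y_j>0$ define an open simplex $\Sigma$. The ground state does not depend on $X$. In each ordering it is proportional to the unique positive, normalized ground state $\Psi$ of
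\be
H=-\frac{\eps^2}{2}\nabla^2+U,\qquad U=\sum_ey_e^{-3},
\ee
with Dirichlet conditions on $\Sigma$. (We have added the constant interaction of each particle with its own images.) We call its energy $E_0$.

Averages $\la\cdot\ra$ refer to $\Psi^2$, while $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\Sigma)$. Functions of $u$ are extended so as to be invariant under a uniform shift of the $u_j$. By uniqueness, $\Psi$ is invariant under $j\to j+1$, a property which we call \emph{stationarity}. It gives $\la u_j\ra=0$ and $\la y\ra=1$, where $y$ is any gap.

The imaginary-time paths $u(\tau)$ form a reversible Markov process with semigroup $P_\tau=\Psi^{-1}e^{-\tau(H-E_0)/\eps}\Psi$. We obtain it from the time-sliced path integral on $[-T,T]$ with free ends, whose density on a product of copies of $\Sigma$ is proportional to $e^{-{\cal S}}$. Writing sums over slices as integrals, the action and its Hessian are
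\begin{eqnarray}
{\cal S}=\frac1\eps\int\Big[\frac12|\dot u|^2+U\Big]d\tau,\nonumber\\
{\cal S}''[\chi]=\frac1\eps\int\Big[|\dot\chi|^2+12\sum_ey_e^{-5}|b_e\cdot\chi|^2\Big]d\tau . \label{e.hess}
\end{eqnarray}
We let the time step tend to zero, using the Trotter-Kato formula \cite{Kato}, and then let $T\to\infty$. Averages of bounded continuous functions of finitely many slices converge to those of the process. All the observables to which we apply this limit are bounded at fixed $N$.

The action is strictly convex, and we use two standard consequences. First, marginals and weak limits of log-concave measures are log-concave \cite{BL76}. By Borell's lemma \cite{Borell}, every affine function $Y$ of $u$ therefore satisfies
\be
\la|Y|^\alpha\ra\le A_\alpha\la|Y|\ra^\alpha\qquad(\alpha\ge1), \label{e.borell}
\ee
where $A_\alpha$ denotes a constant depending only on $\alpha$. Second, the Brascamp-Lieb inequality \cite{BL76,BobkovLedoux} states that, for a density proportional to $e^{-{\cal S}}$ on an open convex set, with ${\cal S}''>0$, and a smooth complex function ${\cal O}$,
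\be
{\rm Var}\,{\cal O}\le\Big\la\sup_\chi\frac{|D{\cal O}[\chi]|^2}{{\cal S}''[\chi]}\Big\ra . \label{e.BL}
\ee
Here $D{\cal O}[\chi]$ is the derivative in the complex direction $\chi$. The supremum can be read as the resistance of a random network, an idea used for random surfaces in Ref.~\cite{MP}. We bound it with a trial current.

\medskip\noindent{\bf Lemma 1.} {\it (a) Let ${\cal O}(u)$ be smooth on the closure of $\Sigma$. Let $\eta(\tau)$ and $J_e(\tau)$ be continuous in $\tau\ge0$ and in $u$, with $\eta(0)=\nabla{\cal O}$ and $\dot\eta=-\sum_eJ_eb_e$. Suppose that $|\eta|$ and $d^5|J_e|$ decay exponentially in $\tau$, uniformly in $u$ and $e$. Then}
\be
{\rm Var}\,{\cal O}\le\frac\eps2\int_0^\infty\Big\la|\eta|^2+\frac1{12}\sum_e(P_\tau y_e^5)\,|J_e|^2\Big\ra d\tau . \label{e.flow}
\ee
{\it (b) The function $\rho_j=y_j^5-\la y^5\ra$ satisfies $\la(P_\tau\rho_j)^2\ra\lesssim\eps/\tau$.}

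\medskip\noindent{\it Proof.} (a) Evaluate ${\cal O}$, $\eta$ and $J_e$ on the slice $u(0)$. Summation by parts gives
\[
D{\cal O}[\chi]=\int_0^T\Big[\sum_eJ_e\,b_e\cdot\chi-\eta\cdot\dot\chi\Big]d\tau+\eta(T)\cdot\chi(T).
\]
Since the gaps are at most $N$, the ratio $|\chi(T)|^2/{\cal S}''[\chi]$ is bounded at fixed $N$ and $\eps$, so the last term drops out of (\ref{e.BL}) as $T\to\infty$. We average this identity with its mirror image on $[-T,0]$ and apply the Cauchy-Schwarz inequality with the weights of (\ref{e.hess}). The supremum in (\ref{e.BL}) is then at most
\[
\frac\eps4\int_{-T}^T\Big[|\eta(|\tau|)|^2+\frac1{12}\sum_ey_e(\tau)^5|J_e(|\tau|)|^2\Big]d\tau ,
\]
up to the negligible term. Conditioning on $u(0)$ yields (\ref{e.flow}).

(b) For ${\cal O}=\int_0^{2\tau}y_j(\tau')^5d\tau'$, the Cauchy-Schwarz inequality and (\ref{e.BL}) give ${\rm Var}\,{\cal O}\le\frac{25}{6}\eps\tau\la y^{13}\ra$. By the spectral theorem $\la\rho_jP_{\tau'}\rho_j\ra$ decreases with $\tau'$, so that ${\rm Var}\,{\cal O}\ge4\tau^2\la(P_\tau\rho_j)^2\ra$. Finally $\la y^{13}\ra\lesssim1$ by (\ref{e.borell}). \qed

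\section{\label{s.phonons}Gaps and phonon modes}

Before turning to the density wave, we examine the simplest observables, a single gap and a single phonon.

\medskip\noindent{\bf Lemma 2.} {\it For every $\alpha\ge1$, $\la y^{\pm\alpha}\ra\le A_\alpha$.}

\medskip\noindent{\it Proof.} The positive moments are covered by (\ref{e.borell}). For the negative ones, let $H'=H-y_0^{-3}$ and $\lambda=1-1/N$. The map $y_j\to\lambda y_j+\delta_{j0}$ is a homothety of ratio $\lambda$ from $\Sigma$ into itself. It multiplies each bond length by at least $\lambda$, and makes $y_0\ge1$. Transplanting a normalized trial function $\psi$ by this map gives $E_0\le\lambda^{-3}(\psi,H'\psi)+1$. Confining each particle to within $1/4$ of its lattice site gives $E_0\lesssim N$. Hence
\[
H-E_0\ge y_0^{-3}-A_0
\]
with an absolute constant $A_0$. We apply this to $\varphi\Psi$, where $\varphi=\max(y_0,\delta)^{-\alpha/2}$. Since $(\varphi\Psi,(H-E_0)\varphi\Psi)=\eps^2\la\varphi'^2\ra$, we find
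\[
\la\varphi^2\,(y^{-3}-A_0-\alpha^2y^{-2}/4)\ra\le0 .
\]
The bracket exceeds $1$ when $y$ is below a threshold depending only on $\alpha$. Above that threshold, $\varphi$ and the bracket are bounded in terms of $\alpha$. Thus $\la\varphi^2\ra\le A_\alpha$, and we let $\delta\to0$. \qed

The wavevectors $k$ and $q$ of the chain run over the $N$ multiples of $2\pi/N$ in $(-\pi,\pi]$. We put $\Lambda_k=|1-e^{ik}|$, which is even and subadditive. Comparison with an integral gives
\be
\frac1N\sum_{k\ne0}\Lambda_k^\alpha e^{-s\Lambda_k}\lesssim s^{-1-\alpha}\qquad(s>0,\ -1/2\le\alpha\le2). \label{e.sum}
\ee
For $\alpha=0$ and $s\le N$, the term $k=0$ may be included.

The harmonic frequencies are the eigenvalues of the matrix $\Omega\ge0$ defined by $\Omega^2=12\sum_ed^{-5}b_eb_e^T$, namely $\omega_k^2=12\sum_{d\ge1}d^{-5}\Lambda_{kd}^2$. From
\[
0\le d^2\Lambda_k^2-\Lambda_{kd}^2\le\min(d^2\Lambda_k^2,d^4\Lambda_k^4)\le d^3\Lambda_k^3
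\]
we obtain
\be
\sqrt{12}\,\Lambda_k\le\omega_k\le c\Lambda_k,\qquad\frac1{\omega_k}=\frac1{c\Lambda_k}+O(1). \label{e.omega}
\ee
For a stationary sequence $Z_j$ we write $\hat Z_q=N^{-1}\sum_je^{-iqj}Z_j$. Coefficients with different $q$ are orthogonal. We set $S_u(k)=N\la|\hat u_k|^2\ra$.

\medskip\noindent{\bf Lemma 3.} {\it We have $\la(y-1)^2\ra\lesssim\eps$ and, for $k\ne0$,}
\be
S_u(k)=\frac{\eps}{2\omega_k}\,[1+O(\eps)]. \label{e.Su}
\ee
{\it Moreover, for every real vector $w$, the function $\xi_w=w\cdot\nabla\Psi+\eps^{-1}(w\cdot\Omega u)\Psi$ satisfies}
\be
\|\xi_w\|^2\lesssim w\cdot\Omega w . \label{e.xi}
\ee

\noindent{\it Proof.} Let $a$ be a real unit eigenvector of $\Omega$ with eigenvalue $\omega>0$. In (\ref{e.flow}) we take ${\cal O}=a\cdot u$, $\eta=e^{-\omega\tau}a$ and $J_e=12d^{-5}\omega^{-1}b_e\cdot\eta$. Jensen's inequality gives $\la y_e^{\pm5}\ra\le d^{\pm5}\la y^{\pm5}\ra$, and therefore
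\be
\la(a\cdot u)^2\ra\le\frac{\eps}{4\omega}\,(1+\la y^5\ra). \label{e.up}
\ee
It follows that $\la(y-1)^2\ra=N^{-1}\sum_{k\ne0}\Lambda_k^2S_u(k)\lesssim\eps$, and $\la(y-1)^4\ra\lesssim\eps^2$ by (\ref{e.borell}). Now $|y^{\pm5}-1\mp5(y-1)|\lesssim(y-1)^2(y^3+y^{-5})$. The Cauchy-Schwarz inequality and Lemma 2 then give $\la y^{\pm5}\ra=1+O(\eps)$.

For the opposite bound we use sum rules and the uncertainty principle, in the manner of Ref.~\cite{PS}. By Lemma 2, $\Psi$ divided by any power of the distance to $\partial\Sigma$ is square integrable. Interior elliptic estimates extend this to the derivatives of $\Psi$, so that no boundary terms arise. With $\partial_a=a\cdot\nabla$ we have
\[
(H-E_0)(a\cdot u)\Psi=-\eps^2\partial_a\Psi,\qquad(H-E_0)\partial_a\Psi=-(\partial_aU)\Psi .
\]
The quadratic form of $H-E_0\ge0$ thus equals $\eps^2/2$ on $(a\cdot u)\Psi$, and $\la\partial_a^2U\ra/2\le\omega^2\la y^{-5}\ra/2$ on $\partial_a\Psi$. The Cauchy-Schwarz inequality for this form gives
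\be
\|\partial_a\Psi\|^2\le\frac{\omega}{2\eps}\,\la y^{-5}\ra^{1/2}. \label{e.p}
\ee
Together with (\ref{e.up}) and $\|\partial_a\Psi\|^2\la(a\cdot u)^2\ra\ge1/4$, this proves (\ref{e.Su}). It also gives
\[
\|\xi_a\|^2=\|\partial_a\Psi\|^2+\frac{\omega^2}{\eps^2}\la(a\cdot u)^2\ra-\frac\omega\eps\lesssim\omega .
\]
By stationarity the quadratic form $w\mapsto\|\xi_w\|^2$ is diagonal in the sine and cosine modes, and it vanishes on constants. This proves (\ref{e.xi}). \qed

\section{\label{s.S}Static structure factor}

The static structure factor is $S(k)=N^{-1}\la|\sum_je^{ikx_j}|^2\ra$. We fix an integer $h\ge1$, and consider more generally the Bragg intensity of $\ell$ consecutive particles,
\be
B(\ell)=\Big\la\Big|\frac1\ell\sum_{j=1}^\ell e^{ihQx_j}\Big|^2\Big\ra,\qquad S(hQ)=NB(N).
\ee

\noindent{\bf Theorem 1.} {\it There are absolute constants $\kappa_0>0$ and $A$ with the following property. If $\kappa=h^2K_0\le\kappa_0$, then for all $N\ge2$ and $1\le\ell\le N$,}
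\be
|\ln B(\ell)+2\kappa\ln\ell|\le A(\kappa+\kappa^2\ln\ell).
\ee
{\it In particular,}
\be
e^{-A\kappa}N^{1-2\kappa-A\kappa^2}\le S(hQ)\le e^{A\kappa}N^{1-2\kappa+A\kappa^2}. \label{e.main}
\ee

We may take $\kappa_0$ so small that both exponents lie strictly between $0$ and $1$. At fixed coupling we then have $S(hQ)\to\infty$ and $S(hQ)/N\to0$ as $N\to\infty$: the gas is a quasi-solid, and its peaks are weaker than those of a crystal. The theorem covers the first $\lfloor\sqrt{\kappa_0/K_0}\rfloor$ harmonics, a number which grows as $(nr_0)^{1/4}$. Since $\ell$ is independent of $N$, it also describes the decay of order in the thermodynamic limit.

For the proof we set $t=2\pi h$, so that $\eps t^2=4\pi c\kappa$ and $\eps\lesssim\kappa$. Equations (\ref{e.omega}) and (\ref{e.Su}) become
\be
t^2S_u(k)=\frac{2\pi\kappa}{\Lambda_k}\,[1+O(\kappa+\Lambda_k)]. \label{e.tS}
\ee
The density wave is $f_j=e^{itu_j}$, which differs from $e^{ihQx_j}$ by a phase independent of $j$. Its spectrum $\nu_q=\la|\hat f_q|^2\ra$ sums to one.

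We average over a scale $s$, with $1\le s\le N$, using the kernel $p_s(j)=N^{-1}\sum_ke^{ikj-s\Lambda_k}$. This is a symmetric probability distribution, because $e^{-s\Lambda}$ is a mixture of the random walk kernels $e^{-\lambda\Lambda^2}$, $\lambda>0$. The averaged wave, its phase and its amplitude are
\be
F=p_s*f,\qquad\theta=t\,p_s*u,\qquad g_j=F_je^{-i\theta_j}.
\ee
By stationarity, $z=\la g_j\ra$ and $W={\rm Var}\,g_j$ do not depend on $j$. We follow the intensity $I(s)$ and an auxiliary weight $R(s)$,
\begin{eqnarray}
I(s)=\la|F_0|^2\ra=\sum_q\nu_qe^{-2s\Lambda_q}=|z|^2+W,\\
R(s)=\sum_{q\ne0}\nu_q\min\Big(s\Lambda_q,\frac1{s\Lambda_q}\Big).
\end{eqnarray}
The first step bounds the fluctuations of the amplitude in terms of the spectrum of the wave itself.

\medskip\noindent{\bf Lemma 4.} {\it For $1\le s\le N$, $W\lesssim\kappa R(s)+\kappa^{3/2}s^{-1/2}$.}

\medskip\noindent{\it Proof.} The gradient $v=\nabla g_0$ has components
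\be
v_j=it\,e^{-i\theta_0}p_s(j)\,(f_j-F_0), \label{e.v}
\ee
which sum to zero. Its Fourier transform is
\be
\tilde v(k)=\sum_je^{-ikj}v_j=it\,e^{-i\theta_0}\sum_q\Gamma(k,q)\hat f_q, \label{e.vk}
\ee
where $\Gamma(k,q)=e^{-s\Lambda_{k-q}}-e^{-s\Lambda_k-s\Lambda_q}$. Subadditivity gives $0\le\Lambda_k+\Lambda_q-\Lambda_{k-q}\le2\min(\Lambda_k,\Lambda_q)$, so that
\be
0\le\Gamma(k,q)\le e^{-s\Lambda_{k-q}}\min(1,2s\Lambda_k,2s\Lambda_q). \label{e.Gamma}
\ee

Let $G_\tau$ be the kernel with Fourier transform $e^{-\tau^2\Lambda_k^2}$. In (\ref{e.flow}) we take $\eta=G_\tau*v$ and $J_j=2\tau\,b_j\cdot\eta$, with no current on bonds with $d>1$. We split $P_\tau y_j^5=\la y^5\ra+P_\tau\rho_j$.

After integration over $\tau$, the terms without $\rho_j$ are bounded by a constant times
\[
\frac\eps N\sum_{k\ne0}\frac{\la|\tilde v(k)|^2\ra}{\Lambda_k}=\eps t^2\sum_q\nu_q\Theta(q),\qquad\Theta(q)=\frac1N\sum_{k\ne0}\frac{\Gamma(k,q)^2}{\Lambda_k}.
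\]
We estimate $\Theta$ in two ways. The square of the minimum in (\ref{e.Gamma}) is at most $4s^2\Lambda_k\Lambda_q$, so (\ref{e.sum}) gives $\Theta(q)\lesssim s\Lambda_q$. On the other hand,
\begin{eqnarray*}
1+s\Lambda_q\le(1+s\Lambda_k)(1+s\Lambda_{k-q}),\\
\min(1,2s\Lambda_k)^2(1+s\Lambda_k)\le3s\Lambda_k ,
\end{eqnarray*}
whence $(1+s\Lambda_q)\Theta(q)\le3sN^{-1}\sum_ke^{-s\Lambda_{k-q}}\lesssim1$. These terms therefore contribute $O(\kappa R)$.

For the terms with $\rho_j$ we use a deterministic bound on the current. Let $G'_\tau(j)=G_\tau(j+1)-G_\tau(j)$. Since $|v_j|\le2tp_s(j)$, we have $|J_j|\le4t\tau(|G'_\tau|*p_s)_j$. On $\mathbb Z$ the random walk kernel is unimodal, with maximum $O(1/\tau)$, so its total variation is $O(1/\tau)$. Periodization cannot increase it, and thus $\sum_j|G'_\tau(j)|\lesssim1/\tau$. By (\ref{e.sum}) we also have $\sum_jG'_\tau(j)^2\lesssim\tau^{-3}$ and $\sum_jp_s(j)^2\lesssim1/s$. Young's inequality, applied in both orders, gives
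\[
\sum_j\sup_u|J_j|^2\lesssim\frac{t^2}{\max(s,\tau)}.
\]
By Lemma 1(b), these terms are bounded by a constant times
\[
\eps t^2\int_0^\infty\sqrt{\frac\eps\tau}\,\frac{d\tau}{\max(s,\tau)}\lesssim\kappa^{3/2}s^{-1/2}.
\]
Adding the two contributions proves the lemma. \qed

The second step compares the loss of intensity $\Delta(s)=I(s)-I(2s)$ with the fluctuations of the phase, measured by
\be
D(s)=\frac1N\sum_{k\ne0}t^2S_u(k)\,(e^{-2s\Lambda_k}-e^{-4s\Lambda_k}).
\ee
By (\ref{e.sum}) and (\ref{e.tS}), $D(s)\lesssim\kappa$.

\medskip\noindent{\bf Lemma 5.} {\it For $1\le s\le N$ and $\kappa\le1$,}
\be
\Delta(s)=D(s)I(s)+O\big(\kappa^2I(s)+\kappa R(s)+\kappa^{3/2}s^{-1/2}\big). \label{e.step}
\ee

\noindent{\it Proof.} For stationary sequences, define the Hermitian form $[Z,Z']=\la(Z-p_{2s}*Z)_0^*\,Z'_0\ra$. It satisfies
\be
[Z,Z]=\sum_q(1-e^{-2s\Lambda_q})\la|\hat Z_q|^2\ra=\frac12\sum_jp_{2s}(j)\la|Z_j-Z_0|^2\ra . \label{e.form}
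\ee
Hence $[F,F]=\Delta(s)$, $[\theta,\theta]=D(s)$, and $0\le[Z,Z]\le\la|Z_0|^2\ra$. We write $F=ze^{i\theta}+\gamma e^{i\theta}$, with $\gamma_j=g_j-z$, and obtain
\be
\Delta(s)=|z|^2[e^{i\theta},e^{i\theta}]+2\,{\rm Re}\big(z^*[e^{i\theta},\gamma e^{i\theta}]\big)+O(W). \label{e.split}
\ee

We first need the fourth moment of the phase. We have $\la(\theta_j-\theta_0)^2\ra=\sum_{k\ne0}\beta_k\Lambda_{kj}^2$, with $\beta_k=N^{-1}t^2S_u(k)e^{-2s\Lambda_k}$. Also $\sum_jp_{2s}(j)\Lambda_{kj}^4\le8(1-e^{-2s\Lambda_k})\le16s\Lambda_k$. Equation (\ref{e.borell}), Minkowski's inequality and (\ref{e.sum}) then give
\be
\Big(\sum_jp_{2s}(j)\la(\theta_j-\theta_0)^4\ra\Big)^{1/2}\lesssim\sum_{k\ne0}\beta_k\sqrt{s\Lambda_k}\lesssim\kappa . \label{e.four}
\ee
Since $|e^{ix}-1|^2=x^2+O(x^4)$, it follows that
\be
[e^{i\theta},e^{i\theta}]=D(s)+O(\kappa^2). \label{e.diag}
\ee

For the cross term in (\ref{e.split}), we expand the exponential to first order and use (\ref{e.four}):
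\begin{eqnarray*}
[e^{i\theta},\gamma e^{i\theta}]&=&\sum_jp_{2s}(j)\la\gamma_0(1-e^{i(\theta_0-\theta_j)})\ra\\
&=&-i\la\gamma_0Y\ra+O(\kappa\sqrt W),
\end{eqnarray*}
where $Y=t(p_s-p_{3s})\cdot u$. Let $w$ be the zero-sum vector with $2\Omega w=\eps t(p_s-p_{3s})$. Its Fourier transform obeys $|\tilde w(k)|\lesssim\eps ts\,e^{-s\Lambda_k}$, so that $w\cdot\Omega w\lesssim\eps^2t^2\lesssim\kappa^2$. Since $Y\Psi=2\xi_w-2w\cdot\nabla\Psi$, integration by parts and (\ref{e.xi}) give
\[
\la\gamma_0Y\ra=\la w\cdot v\ra+O(\kappa\sqrt W).
\]
Let $\nu'_q$ be the spectrum of $e^{i\theta}$. By stationarity $|\la e^{-i\theta_0}\hat f_q\ra|\le\sqrt{\nu_q\nu'_q}$. Using (\ref{e.vk}), (\ref{e.Gamma}) and $\Lambda_k+\Lambda_{k-q}\ge(\Lambda_k+\Lambda_q)/2$, we find
\begin{eqnarray*}
|\la w\cdot v\ra|&\le&t\sum_q\sqrt{\nu_q\nu'_q}\;\frac1N\sum_{k\ne0}|\tilde w(k)|\,\Gamma(k,q)\\
&\lesssim&\kappa\sum_q\sqrt{\nu_q\nu'_q}\,\min(1,s\Lambda_q)\,e^{-s\Lambda_q/2}\\
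&\lesssim&\kappa\,[e^{i\theta},e^{i\theta}]^{1/2}R^{1/2}\ \lesssim\ \kappa^{3/2}R^{1/2}.
\end{eqnarray*}
As $|z|^2\le I$, the cross term is bounded by a constant times
\[
\sqrt I\,(\kappa\sqrt W+\kappa^{3/2}\sqrt R)\lesssim\kappa^2I+W+\kappa R .
\]
Inserting this, (\ref{e.diag}) and $|z|^2=I-W$ into (\ref{e.split}), and applying Lemma 4, we obtain (\ref{e.step}). \qed

The last step is an induction over scales, which shows that the errors in (\ref{e.step}) never overtake the intensity.

\medskip\noindent{\it Proof of Theorem 1.} Let $s$ and $s'$ run over the values $1,2,4,\dots$ not exceeding $N$. We claim that
\be
R(s)\lesssim\sum_{s'\le s}\frac{s'}s\,\Delta(s'). \label{e.R}
\ee
Indeed, the weight of $\nu_q$ in $\Delta(s')$ is $e^{-2s'\Lambda_q}-e^{-4s'\Lambda_q}$. If $s\Lambda_q\le1$, the term $s'=s$ dominates the weight in $R(s)$, up to a constant. Otherwise there is an $s'\le s$ with $1<s'\Lambda_q\le2$, and that term does.

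At the first scale, (\ref{e.form}) and (\ref{e.tS}) give $1-I(1)=[f,f]\le t^2[u,u]\lesssim\kappa$. We choose $\kappa_0$ so that $I(1)\ge1/2$. Suppose now that
\be
I(2s')\ge2^{-1/4}I(s')\qquad\mbox{for all }s'<s. \label{e.ind}
\ee
Then $I(s)\ge s^{-1/4}/2$ and $I(s')\le(s/s')^{1/4}I(s)$ for $s'\le s$. Since $\Delta(s')\le I(s')$, (\ref{e.R}) gives $R(s)\lesssim I(s)$. Lemma 5 then yields
\be
\Delta(s)\lesssim\kappa I(s), \label{e.Delta}
\ee
with a constant independent of $s$. For small enough $\kappa_0$ this implies $I(2s)\ge2^{-1/4}I(s)$. Hence (\ref{e.ind}) and (\ref{e.Delta}) hold at all scales.

Inserting (\ref{e.Delta}) back into (\ref{e.R}) improves the bound on $R$ to
\be
R(s)\lesssim\kappa I(s). \label{e.R2}
\ee
A second application of Lemma 5 now gives
\[
\ln I(s)-\ln I(2s)=D(s)+O(\kappa^2+\kappa^{3/2}s^{-1/4}).
\]
The sum of the $D(s')$ telescopes, and by (\ref{e.tS})
\begin{eqnarray*}
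\sum_{s'<s}D(s')&=&\frac1N\sum_{k\ne0}t^2S_u(k)(e^{-2\Lambda_k}-e^{-2s\Lambda_k})\\
&=&2\kappa\ln s+O(\kappa+\kappa^2\ln s).
\end{eqnarray*}
Here we used that $N^{-1}\sum_{k\ne0}(e^{-2\Lambda_k}-e^{-2s\Lambda_k})/\Lambda_k$ differs by $O(1)$ from $N^{-1}\sum_{|k|>1/s}|k|^{-1}=\pi^{-1}\ln s+O(1)$. We conclude that
\be
\ln I(s)=-2\kappa\ln s+O(\kappa+\kappa^2\ln s). \label{e.I}
\ee

Finally, $B(\ell)=\sum_q\nu_q\phi_\ell(q)$, with $\phi_\ell(q)=|\ell^{-1}\sum_{j=1}^\ell e^{iqj}|^2$. This function satisfies $1-\ell^2\Lambda_q^2\le\phi_\ell(q)\le\min(1,4/(\ell\Lambda_q)^2)$. Choosing $s\le\ell<2s$, we get $|B(\ell)-I(s)|\lesssim R(s)$. The theorem follows from (\ref{e.R2}) and (\ref{e.I}). \qed

\section{\label{s.nk}Momentum distribution}

Let $n(k)$ be the fraction of particles with momentum $k\in(2\pi/L)\mathbb Z$. Its characteristic function is the one-body density matrix $C(r)$, normalized to $C(0)=1$. A Gaussian distribution is the natural prediction of the harmonic approximation, with variance
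\be
\sigma^2=\frac1{2\eps N}\sum_q\omega_q=\frac{\Omega_{00}}{2\eps}.
\ee
By (\ref{e.omega}), $\sigma^2$ lies between two absolute constants times $1/\eps$. The prediction holds for the exact ground state, with an error that does not grow with $N$.

\medskip\noindent{\bf Theorem 2.} {\it Let $\Phi$ be the standard normal distribution function. For all $N\ge2$ and $nr_0\ge1$,}
\be
\sup_k\Big|\sum_{k'\le k}n(k')-\Phi(k/\sigma)\Big|\lesssim(nr_0)^{-1/4}. \label{e.gauss}
\ee
{\it In particular, $\sum_{|k|\le Q}n(k)\lesssim(nr_0)^{-1/4}$.}

\medskip\noindent{\it Proof.} The even function $C(r)$ is the overlap of the bosonic ground state with the same state in which one particle, labelled $0$, is moved by $r$. Let $0<r\le1/2$. The configurations in which it overtakes no other particle contribute $C_0(r)=(\Psi,T_r\Psi)$, where $T_r\Psi(u)=\Psi(u+r\delta_0)$ and $\Psi$ is extended by zero outside $\Sigma$. In the remaining configurations, the particle is within $r$ of its right neighbour before the move, and within $r$ of its left neighbour after it. The Cauchy-Schwarz inequality and Lemmas 2 and 3 give
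\be
0\le C(r)-C_0(r)\le{\rm Prob}(y<r)\le2r\la y^{-1}|y-1|\ra\lesssim r\sqrt\eps . \label{e.exch}
\ee

Equation (\ref{e.xi}) with $w=\delta_0$ reads $\partial_0\Psi=-M\Psi+\xi$, where $M=(\Omega u)_0/\eps$ and $\|\xi\|\lesssim1$. Moreover $T_r(M\Psi)=(M+2\sigma^2r)T_r\Psi$. Therefore
\[
C_0'(r)=\frac12\big[(\Psi,T_r\partial_0\Psi)-(\partial_0\Psi,T_r\Psi)\big]=-\sigma^2rC_0(r)+O(1).
\]
Integrating from $C_0(0)=1$, we obtain
\be
|C_0(r)-e^{-\sigma^2r^2/2}|\lesssim\int_0^re^{-\sigma^2(r^2-r'^2)/2}dr'\le\min\Big(r,\frac2{\sigma^2r}\Big). \label{e.C0}
\ee
Esseen's smoothing inequality \cite{Feller}, with cutoff $1/2$, bounds the left side of (\ref{e.gauss}) by a constant times
\[
\int_0^{1/2}|C(r)-e^{-\sigma^2r^2/2}|\,\frac{dr}r+\frac1\sigma .
\]
By (\ref{e.exch}) and (\ref{e.C0}) this is $O(\sqrt\eps)$. The last statement follows because the Gaussian weight of $[-Q,Q]$ is $O(1/\sigma)$. \qed

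Momentum filtering is therefore limited to a bounded range of couplings: as $nr_0\to\infty$, almost all particles lie \emph{outside} $[-Q,Q]$. Roscilde and Boninsegni anticipated that the weight might eventually leave this interval \cite{RB}. Theorem 2 shows that it does, and gives the limiting shape and width.

For large $N$, (\ref{e.omega}) places $\sigma^2/(n^2\sqrt{nr_0})$ between $2.2$ and $2.42$ in physical units. Extrapolating to $nr_0=5$, the largest value in Ref.~\cite{RB}, gives $\sigma<0.4\,Q$, which is consistent with the filtering seen there. The width reaches $Q$ only near $nr_0=300$. These two figures are indicative, since we have not evaluated the constant in (\ref{e.gauss}).

\section{Experimental realization}

The structure factor is accessible by Bragg scattering, and the momentum distribution by time of flight. Our results suggest two signatures of the strongly coupled regime. The exponents with which $S(hQ)/N$ decays should be nearly proportional to $h^2/\sqrt{nr_0}$, and the momentum width should grow as $n(nr_0)^{1/4}$. Strongly polar molecules are the natural candidates. For SrO, Ref.~\cite{Citro} estimates a dipolar length of about $120\,\mu$m in our convention. The theorems concern a uniform, strictly one-dimensional gas at zero temperature, so a comparison requires tight transverse confinement and a sample shorter than the thermal length.

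\section{Conclusions}

We have proved that the one-dimensional dipolar Bose gas is a quasi-solid at all sufficiently large $nr_0$. Its Bragg peaks diverge, with the exponents predicted by Luttinger liquid theory at strong coupling, up to a second-order error. We have also shown that its momentum distribution becomes Gaussian and spreads beyond the filtering window.

The constant $\kappa_0$ has not been computed, and the argument should not be expected to reach the numerical transition at $nr_0\approx1.3$. It does not identify the exponent beyond leading order. Nor does it address the long-distance tail of the one-body density matrix, so a weak singularity of $n(k)$ at $Q$ is not excluded.

\end{document}
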